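\documentclass[reqno,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumitem,hyperref}

\newtheorem{introtheorem}{Theorem}
\renewcommand{\theintrotheorem}{\Alph{introtheorem}}
\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem*{introdefinition}{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}
\setlist[enumerate]{label=\emph{\alph*)}}

\newcommand{\op}[1]{\operatorname{#1}}
\newcommand{\Gm}{\mathbb G_m}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cO}{\mathcal O}
\newcommand{\cA}{\mathcal A}
\newcommand{\cG}{\mathcal G}
\newcommand{\m}{\mathfrak m}
\newcommand{\D}{\mathsf D}
\newcommand{\RHom}{\op{RHom}}
\newcommand{\Qd}{Q_{\op{der}}}
\newcommand{\wc}{\Phi^{wc}}
\newcommand{\newterm}{\textsf}

\title{Windows and wall-crossing from compactifications of singular actions}
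\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Ballard, Diemer and Favero attached an integral kernel to any affine scheme with a $\Gm$-action. They showed that for smooth schemes it produces grade restriction windows and wall-crossing equivalences. We replace smoothness by necessary and sufficient numerical conditions, over an arbitrary noetherian base. For schemes with rational or Gorenstein singularities, the wall-crossing functor is an equivalence exactly when the action is locally a Tor-independent base change of a balanced linear action. For flips and flops of smooth varieties in characteristic zero, the functor is either fully faithful or unbounded, and we determine when each case occurs.
\end{abstract}

\maketitle

\section{Introduction}

Bondal--Orlov and Kawamata conjectured that flops induce equivalences of derived categories and that flips induce embeddings \cite{BO,Kaw}. Every flip or flop is a wall-crossing for an action of $\Gm$ on some variety $Z$ \cite{Tha}. When $Z$ is smooth, the two sides can be compared by grade restriction windows \cite{Seg,HL,BFK}. However, $Z$ is usually singular even when both of its quotients are smooth.

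Ballard, Diemer and Favero \cite{BDF} proposed a functor that makes sense for any $Z$. Let $Y$ be a noetherian separated scheme and let $\cA$ be a finitely generated $\Z$-graded $\cO_Y$-algebra with $\cA_0=\cO_Y$. Put $Z=\underline{\op{Spec}}_Y\,\cA$. Let $I^+$ and $I^-$ be the ideals generated by the elements of positive and of negative degree, and write
\[
U^\pm=Z\setminus V(I^\pm),\qquad j_\pm\colon X^\pm=[U^\pm/\Gm]\hookrightarrow[Z/\Gm].
\]
We assume throughout that the proper maps $\pi_\pm\colon X^\pm\to Y$ are surjective. This is automatic if $Z$ is irreducible and $U^\pm\neq\emptyset$. By deriving a partial compactification of the action, \cite{BDF} obtains a kernel $\Qd$ on $Z\times Z$, and hence functors
\[
\Phi_+=\Phi_{\Qd}\circ j_{+*}\colon\D(X^+)\to\D([Z/\Gm]),\qquad
\wc=j_-^*\circ\Phi_+\colon\D(X^+)\to\D(X^-).
\]
Their main theorem says that $\Qd$ always induces a semi-orthogonal decomposition. If $Z$ is smooth and affine, it says moreover that the image of $\Phi_+$ is a grade restriction window, and that $\wc$ is an equivalence when $X^\pm$ are $K$-equivalent. They ask whether $\wc$ is an equivalence for every flop of smooth projective varieties \cite[Question 5.5.10]{BDF}.

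We find the exact range of validity of this theorem. It is governed by four integers at each fixed point. We regard the fixed locus as a closed subset of $Y$.

\begin{introdefinition}
Let $z$ be a fixed point and let $\cA_z$ be the stalk of $\cA$.
\begin{itemize}
\item $\eta^+(z)$ is the sum of the positive degrees, and $-\eta^-(z)$ the sum of the negative degrees, of a homogeneous basis of the cotangent space of $Z$ at $z$.
\item $\nu^\pm(z)$ is the least integer $n$ such that $H^*_{I^\pm}(\cA_z)_{\mp n}\neq0$.
\end{itemize}
The \newterm{grade restriction window} $\mathbb W$ consists of the perfect complexes on $[Z/\Gm]$ whose derived fibre at each fixed point $z$ lives in degrees $[0,\eta^+(z))$.
\end{introdefinition}

One always has $\nu^\pm\le\eta^\pm$, with equality if $Z$ is regular. One has $\nu^\pm>0$ if $Z$ is a variety with rational singularities in characteristic zero. We call $\wc$ an \newterm{embedding} if it restricts to a fully faithful functor $\op{Perf}X^+\to\op{Perf}X^-$. In the next statement, each numerical condition is imposed at every fixed point.

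\begin{introtheorem}\label{thm:A}\leavevmode
\begin{enumerate}
\item For arbitrary $Z$, one has $\Phi_+(\op{Perf}X^+)=\mathbb W$ if and only if $\nu^+=\eta^+$. Otherwise the image lies in no window of finite width.
\item Suppose $\nu^\pm>0$. Then $\wc$ is an embedding if and only if $\nu^+=\eta^+\le\nu^-$.
\item Suppose $\nu^\pm>0$, or that $Z$ is Gorenstein. Then $\wc$ is an equivalence if and only if
\[
\nu^+=\eta^+=\eta^-=\nu^- .
\]
This holds if and only if, at each fixed point $z$,
\[
\cA_z\cong P\otimes^{\mathbf L}_{P_0}\cO_{Y,z}
\]
for a graded polynomial ring $P$ over $\Z$ whose variables have nonzero degrees with sum zero.
\item Suppose that $Z$ is Gorenstein, $U^+\cap U^-$ is dense and $0<\nu^+\le\nu^-$. If the single object $\wc(\cO(1))$ is perfect, then $\wc$ is an embedding.
\end{enumerate}
\end{introtheorem}

For smooth varieties in characteristic zero this settles the question of \cite{BDF} for each individual flop, and it treats flips at the same time.

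\begin{introtheorem}\label{thm:B}
Let $X^-\to Y\leftarrow X^+$ be a $D$-flip of smooth varieties over an algebraically closed field of characteristic zero, with $L=\cO(D)$ relatively ample on $X^+$. Let $\cA=\bigoplus_{i\in\Z}\cO_Y(iD)$. Suppose that $K_{X^\pm}\equiv\kappa D$ over $Y$ for an integer $\kappa\ge0$. The following are equivalent.
\begin{enumerate}
\item $\wc$ restricts to a fully faithful functor $\D^b(\op{coh}X^+)\to\D^b(\op{coh}X^-)$.
\item The complex $\wc(L)$ is bounded.
\item Locally on $Y$, the bundle $\cO\oplus L\oplus\dots\oplus L^{r-1}$ is tilting on $X^+$ for some $r$.
\end{enumerate}
These conditions imply that every scheme-theoretic fibre of $\pi_+$ is a projective space on which $L$ is $\cO(1)$. For a flop, that is for $\kappa=0$, they are also equivalent to each of the following.
\begin{enumerate}[resume]
\item $\wc$ is an equivalence.
\item At each fixed point $z$ one has $\cA_z\cong P\otimes^{\mathbf L}_{P_0}\cO_{Y,z}$, where $P$ is the ring of a standard flop: it has $r$ variables of degree $1$ and $r$ of degree $-1$.
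\end{enumerate}
\end{introtheorem}

The closest earlier work is by Chidambaram--Favero and by Yeung. Using a dg model of the kernel, Chidambaram and Favero \cite{CF} identify the window when $\cA$ has a resolution over a smooth algebra with generators of non-positive degree. They prove the equivalence when these generators have degree zero and the weights are balanced. The ``if'' directions of Theorem~\ref{thm:A}\,a) and c) are thus essentially theirs. We reprove them for the original simplicial kernel over any base. The converses are the main content of this paper.

Yeung \cite{Yeu2} developed weight truncation for arbitrary graded rings; see also Halpern-Leistner \cite{HL2}. He found a duality between the two local cohomologies of a flip \cite{Yeu1}. From it he deduced full faithfulness, provided the decompositions on both sides preserve perfect complexes, and he left open how generally that holds. We use his truncation and a variant of his duality.

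The proof of the converses has three steps. First, full faithfulness forces the dualizing complex of $Z$ to be generated in non-positive degrees. Second, by duality, this lets us lift a factorization of the identity from $X^-$ to $Z$, which shows that the window consists of perfect complexes. Third, a comparison of top degrees shows that a window of finite width must come from a Koszul complex.

Theorem~\ref{thm:B} does not decide the Bondal--Orlov conjecture. It decides which cases this kernel proves. Some hypothesis on $Z$ is needed in Theorem~\ref{thm:A}\,b) and c), as Example~\ref{ex:embedded} shows. We do not know whether normality alone would suffice.

The sections are arranged as follows.
\begin{itemize}
\item Section~\ref{sec:kernel} identifies $\Phi_{\Qd}$ with a truncation functor.
\item Section~\ref{sec:windows} proves Theorem~\ref{thm:A}\,a) and describes the rings with $\nu^\pm=\eta^\pm$.
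\item Section~\ref{sec:wc} proves the rest of Theorem~\ref{thm:A}.
\item Section~\ref{sec:flips} proves Theorem~\ref{thm:B} and gives examples.
\end{itemize}

\section{The kernel as a truncation}\label{sec:kernel}

\subsection{Graded modules}
Let $A$ be a commutative noetherian $\Z$-graded ring and let $\D(A)$ be the unbounded derived category of graded modules. Functors are derived unless we say otherwise. The word \emph{degree} refers to the grading, and $M(i)_n=M_{i+n}$. A complex \newterm{lives in} a set of degrees if its cohomology vanishes in all other degrees. It is \newterm{pseudo-coherent} if it is cohomologically bounded above with finitely generated cohomology.

Write $\Gamma_\pm$ for local cohomology along $I^\pm$. We have $\Gamma_\pm M=M\otimes\Gamma_\pm A$, and there are triangles $\Gamma_\pm M\to M\to j_{\pm*}j_\pm^*M$. A complex that lives in degrees bounded above is $I^+$-torsion.

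Let $M$ have bounded and finitely generated cohomology. By Serre's theorems, each $H^q(\Gamma_\pm M)_n$ is finite over $A_0$. Moreover $\Gamma_+M$ lives in degrees bounded above and $\Gamma_-M$ lives in degrees bounded below; see \cite[Section 2]{Yeu2}.

Let $\D_{[\ge w]}$ be the localizing subcategory generated by the $A(-i)$ with $i\ge w$. Let $\D_{<w}$ consist of the complexes that live in degrees $<w$. The following is the weight truncation of \cite{Yeu2}.

\begin{lemma}\label{lem:trunc}
There is a functorial triangle $Q_{\ge w}M\to M\to S_{<w}M$ with outer terms in $\D_{[\ge w]}$ and $\D_{<w}$. It commutes with direct sums and with flat base change in $A_0$. If $M$ is pseudo-coherent, then $Q_{\ge w}M$ is represented by a bounded above complex of finite free modules generated in degrees $\ge w$.
\end{lemma}

\begin{proof}
The category $\D_{[\ge w]}$ is generated by compact objects, and $\D_{<w}$ is its right orthogonal. Both are preserved by sums and by flat base change. This proves the first two claims.

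Now let $M$ be pseudo-coherent, and let $n$ be maximal with $H^n(M)_{\ge w}\ne0$. The submodule generated by $H^n(M)_{\ge w}$ is finitely generated. Choose a finite free module $F$ generated in degrees $\ge w$ and a map $F[-n]\to M$ onto this submodule. The cone is pseudo-coherent, and its $H^m$ vanishes in degrees $\ge w$ for all $m\ge n$. Iterating produces the required complex.
\end{proof}

Reversing the grading gives $\D_{[\le w]}$, $\D_{>w}$, $Q_{\le w}$ and $S_{>w}$. Put $\langle M,N\rangle=(M\otimes N)_0$.

\begin{lemma}\label{lem:pairing}
We have $\langle\D_{<0},\D_{[\le0]}\rangle=0=\langle\D_{[\ge0]},\D_{>0}\rangle$. There are natural isomorphisms
\[
\langle Q_{\ge0}M,N\rangle\cong\langle M,Q_{\le0}N\rangle,\qquad
\langle S_{<0}M,N\rangle\cong\langle M,S_{>0}N\rangle.
\]
\end{lemma}

\begin{proof}
The vanishing is clear on the free generators. It implies that both sides of the first isomorphism agree with $\langle Q_{\ge0}M,Q_{\le0}N\rangle$, and both sides of the second with $\langle S_{<0}M,S_{>0}N\rangle$.
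\end{proof}

\subsection{The derived kernel}
We recall the definition from \cite{BDF}. For a graded algebra $R$ over a base ring, define $p,s\colon R\to R[u,u^{-1}]$ by $p(r)=r$ and $s(r)=ru^{\deg r}$. Let $Q(R)$ be the subalgebra generated by $u$, $p(R)$ and $s(R)$. Give $p(r)$, $s(r)$ and $u$ the bidegrees $(\deg r,0)$, $(0,\deg r)$ and $(-1,1)$. The associated functor sends $M$ to $(M\otimes_pQ(R))_{(0,*)}$, viewed as a module through $s$. The inclusion $Q(R)\subset R[u,u^{-1}]$ gives a natural map from this functor to the identity.

The kernel $\Qd(A)$ is $Q(R_\bullet)$ for a cofibrant simplicial resolution $R_\bullet\to A$. We may take each $R_n$ to be a polynomial ring on homogeneous variables.

\begin{proposition}\label{prop:kernel}
The map $\Phi_{\Qd}\to\op{Id}$ is isomorphic to $Q_{\ge0}\to\op{Id}$.
\end{proposition}

\begin{proof}
For any $R$ we have $Q(R)_{(i,j)}=\sum_{m\ge0}R_{i+m}R_{j-m}\,u^j$. So on $R(i)$ the natural map is the inclusion
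\[
Q(R)_{(i,*)}=(R_{\ge i}R)(i)\subset R(i).
\]
Its cokernel lives in negative degrees. Applying this to each $R_n$ shows that the cone of $\Phi_{\Qd}(A(i))\to A(i)$ lies in $\D_{<0}$.

Suppose $R$ is polynomial, and let $R'$ be the subalgebra generated by the variables of positive degree. Then $R$ is free over $R'$ and $R_{\ge i}R=R'_{\ge i}\otimes_{R'}R$. Since $R'$ is non-negatively graded, $R'_{\ge i}$ has a free resolution with generators in degrees $\ge i$. Hence each complex $Q(R_n)_{(i,*)}\otimes_{R_n}A$ lies in $\D_{[\ge0]}$. So does their homotopy colimit over $n$, which is $\Phi_{\Qd}(A(i))$.

The functor $\Phi_{\Qd}$ preserves sums, so both conclusions extend from the $A(i)$ to all of $\D(A)$. They characterize $Q_{\ge0}$.
\end{proof}

In particular the functor does not depend on the base ring. For general $Y$, the functor $\Phi_{\Qd}$ is $\D(Y)$-linear and agrees with the one above over affine open sets \cite[Section 5.5]{BDF}.

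\subsection{The window functor}
Let $\cG\subset\D(A)$ consist of the $E\in\D_{[\ge0]}$ with $\Gamma_+E\in\D_{<0}$.

\begin{lemma}\label{lem:G}
The functor $\Phi_+\colon\D(X^+)\to\cG$ is an equivalence with inverse $j_+^*$. If $\Gamma_+M\in\D_{<0}$, then $\Phi_+j_+^*M\cong Q_{\ge0}M$. In particular $\Phi_+\cO(i)\cong Q_{\ge0}(A(i))$ for $i\gg0$.
\end{lemma}

\begin{proof}
Objects of $\D_{<0}$ are $I^+$-torsion. Hence $j_+^*\Phi_+F\cong F$ and $\Gamma_+\Phi_+F\cong(S_{<0}\,j_{+*}F)[-1]$. So $\Phi_+F\in\cG$. If $\Gamma_+M\in\D_{<0}$, then $Q_{\ge0}$ inverts the map $M\to j_{+*}j_+^*M$. For $M\in\cG$ this gives $\Phi_+j_+^*M\cong M$.
\end{proof}

Thus $\wc$ is identified with $j_-^*|_{\cG}$. It is fully faithful if and only if
\begin{equation}\label{eq:ff}
\RHom(E,\Gamma_-E')=0\quad\text{for all }E,E'\in\cG.
\end{equation}

The categories $\D(X^\pm)$ are generated by the compact objects $\cO(i)$, and their compact objects are the perfect complexes. Let $\Psi=j_+^*Q_{\le0}\,j_{-*}$ be the wall-crossing functor for the reversed grading. Lemma~\ref{lem:pairing} and the projection formula give
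\begin{equation}\label{eq:transpose}
\op{R\Gamma}(X^-,\wc F\otimes G)\cong\op{R\Gamma}(X^+,F\otimes\Psi G).
\end{equation}

\begin{lemma}\label{lem:transpose}
If $\wc$ is an equivalence, then so is $\Psi$.
\end{lemma}

\begin{proof}
The functor $\Phi'F=\wc(F^\vee)^\vee$ is an equivalence $\op{Perf}X^+\to\op{Perf}X^-$. By \eqref{eq:transpose}, $\op{Hom}(\Phi'F,G)\cong\op{Hom}(F,\Psi G)$ for $F$ perfect. The resulting unit $F\to\Psi\Phi'F$ is a bijection on maps from perfect complexes, so it is an isomorphism. Thus $\Psi$ is an equivalence on compact objects. It preserves sums, so it is an equivalence.
\end{proof}

We now allow any $Y$.

\begin{lemma}\label{lem:local}
The properties of being an embedding and of being an equivalence can be checked for $\wc$ on an open cover of $Y$. They are preserved by flat base change. An embedding is fully faithful on all of $\D(X^+)$.
\end{lemma}

\begin{proof}
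The category $\D(X^+)$ is compactly generated by the $\pi_+^*C(i)$ with $C\in\op{Perf}Y$. The functor $\wc$ is $\D(Y)$-linear and preserves sums. This gives the last claim. It also shows that $\wc$ is an embedding exactly when each $\wc\cO(i)$ is perfect and the maps
\[
\pi_{+*}\mathcal Hom(\cO(i),\cO(j))\to\pi_{-*}\mathcal Hom(\wc\cO(i),\wc\cO(j))
\]
are isomorphisms. An embedding is an equivalence exactly when, over the members of an affine open cover, each $\cO(j)$ lies in the thick subcategory generated by the $\wc\cO(i)$. These conditions are local and stable under flat base change.
\end{proof}

Near a point of $Y$ which is not fixed, $\cA$ has a homogeneous unit of positive degree. There $U^\pm=Z$ and $\D_{<0}=0$, so all our functors are the identity. Only the fixed points matter.

\section{Windows}\label{sec:windows}

\subsection{Top degrees}
Call $A$ \newterm{graded local} if $(A_0,\m_0,\Bbbk)$ is local and $\m=\m_0\oplus\bigoplus_{i\ne0}A_i$ is an ideal. The stalk of $\cA$ at a fixed point is graded local. In this subsection $A$ is such a ring, with invariants $\eta^\pm$ and $\nu^\pm$.

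A pseudo-coherent complex $M$ has a minimal free resolution. We call the degrees of its generators the \newterm{weights} of $M$. They are the degrees in which $\Bbbk\otimes M$ is nonzero. In particular they are $\ge w$ if $M\in\D_{[\ge w]}$. Note that $\Gamma_\pm A\neq0$ because $\Gamma_\pm\Bbbk=\Bbbk$, so $\nu^\pm$ are well-defined integers.

\begin{lemma}\label{lem:top}
Let $M\ne0$ be pseudo-coherent and $I^+$-torsion, and suppose it has a largest weight $g$. Then the largest degree in which $H^*(M)$ is nonzero is $g-\nu^+$.
\end{lemma}

\begin{proof}
Let $F$ be the minimal resolution of $M$ and put $H^q=H^q(\Gamma_+A)$. Since $M\cong M\otimes\Gamma_+A$, there is a convergent spectral sequence
\[
E_1^{p,q}=F^p\otimes H^q\Longrightarrow H^{p+q}(M).
\]
Its first page vanishes in degrees $>g-\nu^+$. In degree $g-\nu^+$ it is $V^p\otimes_{A_0}(H^q)_{-\nu^+}$, where $V^p$ is the free $A_0$-module on the generators of $F^p$ of degree $g$. By minimality, $d_1$ has entries in $\m_0$.

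Choose $p$ maximal with $V^p\neq0$, and $q$ maximal with $(H^q)_{-\nu^+}\ne0$. By Nakayama's lemma, $E_2^{p,q}$ is nonzero in degree $g-\nu^+$. By maximality, no later differential meets this term.
\end{proof}

Let $x=(x_1,\dots,x_r)$ be homogeneous elements of positive degree. We have $(\m^2)_{>0}\subset\m I^+$. So $x$ generates $I^+$ if and only if it spans $(\m/\m^2)_{>0}$. Call $x$ \newterm{minimal} if it gives a basis of this space. Write $K(x)$ for the Koszul complex.

\begin{corollary}\label{cor:koszul}
Suppose $x$ generates $I^+$, and let $d=\sum\deg x_i$. Then $\nu^+\le\eta^+\le d$. The complex $K(x)$ lives in degrees $\le0$ if and only if $\nu^+=\eta^+=d$.
\end{corollary}

\begin{proof}
We have $\eta^+\le d$, with equality for minimal $x$. By Lemma~\ref{lem:top}, the top degree of $K(x)$ is $d-\nu^+$. It is non-negative because $(A/I^+)_0\ne0$.
\end{proof}

For example, $\nu^+=\eta^+$ if $A$ is regular, since a minimal $x$ is then a regular sequence. The next result shows that bounded weights force this equality.

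\begin{proposition}\label{prop:rigid}
Let $M\ne0$ be a pseudo-coherent object of $\D_{[\ge w]}\cap\D_{<w+1}$ whose weights are bounded above. Then $\nu^+=\eta^+$.
\end{proposition}

\begin{proof}
After a twist and a shift, we may assume that $w=0$ and that $H^0(M)$ is the highest nonzero cohomology module. This module is generated in degrees $\ge0$ and lives in degrees $\le0$. So it is generated in degree $0$. Hence there are maps $A\to M\to\Bbbk$ whose composite is the quotient map.

Let $x$ be minimal. We have $K(x)/A\in\D_{[\ge1]}$ and $M\in\D_{<1}$, so the first map extends to $K(x)$. The composite $K(x)\to M\to\Bbbk$ is the augmentation.

The $x_i$ are linearly independent modulo $\m^2$. By a theorem of Serre \cite[Chapter IV, Appendix I]{Ser}, the augmentation therefore induces an injection $\Bbbk\otimes K(x)\to\op{Tor}^A_*(\Bbbk,\Bbbk)$. This injection factors through the cohomology of $\Bbbk\otimes M$. So the largest weight $g$ of $M$ is at least $\eta^+$.

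The top degree of $M$ is $0$, so Lemma~\ref{lem:top} gives $\nu^+=g\ge\eta^+$. Corollary~\ref{cor:koszul} gives the opposite inequality.
\end{proof}

\begin{corollary}\label{cor:rigid}
Suppose that $X^+\ne\emptyset$ and that $\Phi_+\cO(i)$ has weights bounded above for each $i\gg0$. Then $\nu^+=\eta^+$.
\end{corollary}

\begin{proof}
By Lemma~\ref{lem:G}, the weights of $Q_{\ge w}A$ are bounded above for each $w\gg0$. The same then holds for
\[
M_w=\op{cone}(Q_{\ge w+1}A\to Q_{\ge w}A),
\]
which is a pseudo-coherent object of $\D_{[\ge w]}\cap\D_{<w+1}$.

Suppose that $M_w=0$ for all $w\ge w_0$. Then $Q_{\ge w_0}A$ has no weights, so it is zero. Hence $A_{\ge w_0}=0$ and $X^+$ is empty. Therefore Proposition~\ref{prop:rigid} applies to some $M_w$ with $w\gg0$.
\end{proof}

\subsection{The essential image}
We return to general $Y$.

\begin{lemma}\label{lem:spread}
Suppose $\nu^+(z)=\eta^+(z)=\eta$. Then $z$ has an affine neighbourhood $\op{Spec}A_0$ over which:
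\begin{enumerate}
\item $\nu^+=\eta^+=\eta$ at all fixed points;
\item the modules $A(-w)$ with $0\le w<\eta$ lie in $\cG$, and their restrictions generate $\op{Perf}X^+$;
\item $\Phi_{\Qd}$ preserves perfect complexes.
\end{enumerate}
\end{lemma}

\begin{proof}
Choose $x$ minimal at $z$. Shrink $Y$ so that $x$ generates $I^+$. Then $H^*(K(x))_{>0}$ is a finite $A_0$-module which vanishes at $z$. Shrink $Y$ again so that it is zero. Now a) follows from Corollary~\ref{cor:koszul}.

Checking on stalks, we see that $\Gamma_+A$ lives in degrees $\le-\eta$. So $A(-w)\in\cG$ for $0\le w<\eta$. The complex $K(x)$ is exact on $X^+$. Its extreme terms are $\cO$ and $\cO(-\eta)$, and all other twists in it lie strictly between. So any $\eta$ consecutive twists of $\cO$ generate all twists. This proves b).

For $i\le0$ we have $Q_{\ge0}(A(i))=A(i)$. For $i>0$, the functor $Q_{\ge0}$ kills $K(x)(i)$, which consists of $A(i)$ and modules $A(j)$ with $j<i$. So c) follows by induction on $i$.
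\end{proof}

The following contains Theorem~\ref{thm:A}\,a).

\begin{theorem}\label{thm:window}
The following are equivalent.
\begin{enumerate}
\item $\nu^+=\eta^+$ at every fixed point.
\item $\Phi_{\Qd}$ preserves perfect complexes.
\item $\Phi_+(\op{Perf}X^+)=\mathbb W$.
\end{enumerate}
If a) fails at $z$, then for infinitely many $i$ the weights of $\Phi_+\cO(i)$ at $z$ are unbounded.
\end{theorem}

\begin{proof}
The last claim is Corollary~\ref{cor:rigid}. With Lemma~\ref{lem:G}, it shows that b) and c) each imply a).

Assume a). Lemma~\ref{lem:spread} gives b) and the inclusion $\Phi_+(\op{Perf}X^+)\subset\mathbb W$. Let $E\in\mathbb W$. The minimal resolution of $E$ at a fixed point involves only modules $\cA_z(-w)$ with $0\le w<\eta^+(z)$. So $E_z\in\cG$. Hence both natural maps $E\leftarrow Q_{\ge0}E\to\Phi_+j_+^*E$ are isomorphisms on all stalks.
\end{proof}

\subsection{Base changes of linear actions}
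If equality holds on both sides, it determines the structure of the ring.

\begin{proposition}\label{prop:structure}
Let $A$ be graded local. Then $\nu^+=\eta^+$ and $\nu^-=\eta^-$ hold together if and only if there is a graded homomorphism
\[
P=\Z[x_1,\dots,x_r,y_1,\dots,y_s]\to A,\qquad\deg x_i>0>\deg y_j,
\]
which induces an isomorphism $P\otimes^{\mathbf L}_{P_0}A_0\cong A$. In that case $\eta^+=\sum\deg x_i$ and $\eta^-=-\sum\deg y_j$.
\end{proposition}

\begin{proof}
For any such homomorphism put $B=P\otimes^{\mathbf L}_{P_0}A_0$. The complex $K(x)\otimes_PB\cong\Z[y]\otimes^{\mathbf L}_{P_0}A_0$ lives in degrees $\le0$. Likewise $K(y)\otimes_PB$ lives in degrees $\ge0$. If $B\cong A$, then $x$ generates $I^+$ and $y$ generates $I^-$. Corollary~\ref{cor:koszul} then gives all the stated equalities.

Conversely, suppose $\nu^\pm=\eta^\pm$. Let $x$ and $y$ be minimal generators of $I^+$ and $I^-$, and let $A'$ be the $A_0$-subalgebra they generate. Then $A=A'+\m^n$ for all $n$. By Krull's intersection theorem, the image of $(\m^n)_i$ in the finite-dimensional space $A_i/\m_0A_i$ vanishes for $n\gg0$. So $A=A'$ by Nakayama's lemma.

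Let $C$ be the cone of $B\to A$. It is bounded above and $C_0=0$. Its cohomology modules are finite over the graded local ring $H^0(B)$. By the first paragraph and Corollary~\ref{cor:koszul}, $K(x)\otimes_PC$ lives in degrees $\le0$ and $K(y)\otimes_PC$ lives in degrees $\ge0$.

Suppose $C\neq0$, and let $H$ be its highest nonzero cohomology module. Then $H/xH$ lives in degrees $\le0$ and $H/yH$ lives in degrees $\ge0$. As $H_0=0$, we get $H=(x,y)H$. This contradicts Nakayama's lemma.
\end{proof}

\section{Wall-crossing}\label{sec:wc}

\subsection{Duality}
In this subsection and the next, $A$ is graded local and $A_0$ is complete. Let $\mathbb E$ be the injective hull of $\Bbbk$ over $A_0$. The module $A^*=\bigoplus_i\op{Hom}_{A_0}(A_{-i},\mathbb E)$ represents the functor $N\mapsto\op{Hom}_{A_0}(N_0,\mathbb E)$. It is the graded injective hull of $\Bbbk$ \cite[Section 3.6]{BH}.

The ring $A$ is a quotient of a graded polynomial ring over a regular local ring. So it has a graded dualizing complex $\omega$. This complex has bounded and finitely generated cohomology, and $A\cong\underline{\RHom}(\omega,\omega)$, where $\underline{\RHom}$ is the internal Hom. We normalize $\omega$ by $\Gamma_\m\omega\cong A^*$.

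\begin{lemma}\label{lem:duality}
For every $M\in\D(A)$,
\[
\RHom(M,\Gamma_-A)\cong\op{Hom}_{A_0}\big(\Gamma_{\m_0}\langle\Gamma_+M,\omega\rangle,\mathbb E\big).
\]
In particular the left side vanishes if $\langle\Gamma_+M,\omega\rangle=0$. The converse holds if each cohomology module of $\langle\Gamma_+M,\omega\rangle$ is finite over $A_0$.
\end{lemma}

\begin{proof}
Put $N=\Gamma_-\omega$. The complex $\omega$ is pseudo-coherent and bounded, and $\Gamma_-A$ is a bounded complex of flat modules. Hence $\Gamma_-A\cong\underline{\RHom}(\omega,N)$. So the left side is $\RHom(M',N)$, where $M'=M\otimes\omega$.

Let $f$ be an element of $\m_0$ or a homogeneous element of positive degree, and let $d$ be its degree. We claim that $\RHom(M''[f^{-1}],N)=0$ for all $M''$. It is enough to take $M''=A(i)$. Then we obtain the homotopy limit of
\[
\cdots\xrightarrow{f}N_{-i-2d}\xrightarrow{f}N_{-i-d}\xrightarrow{f}N_{-i}.
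\]
If $d>0$, this limit vanishes because $N$ lives in degrees bounded below. If $d=0$, it vanishes because $N_{-i}$ has finite cohomology over the complete ring $A_0$.

Let $J=\m_0A+I^+$. Applying the claim to the terms of the \v Cech complex of $J$ gives
\[
\RHom(M',N)\cong\RHom(\Gamma_JM',N)\cong\RHom(\Gamma_JM',\Gamma_JN).
\]
Since $\Gamma_JN=\Gamma_\m\omega\cong A^*$, this is the stated formula.

Finally, if $\Gamma_{\m_0}$ kills a complex, then so does tensoring with the Koszul complex on generators of $\m_0$. If the cohomology modules of the complex are finite, it is then zero by Nakayama's lemma.
\end{proof}

Suppose $A$ is Gorenstein. Then $\omega\cong A(\kappa)[n]$ for some integers $\kappa$ and $n$. Taking $M=A(i)$ in the lemma gives
\begin{equation}\label{eq:gor}
\nu^-=\nu^++\kappa .
\end{equation}
So $\omega\in\D_{[\le0]}$ if and only if $\nu^+\le\nu^-$. For general $A$, this condition on $\omega$ is a consequence of full faithfulness.

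\begin{proposition}\label{prop:omega}
If $\nu^\pm>0$ and $\wc$ is fully faithful, then $\omega\in\D_{[\le0]}$.
\end{proposition}

\begin{proof}
Fix $i\ge0$. Since $\nu^+>0$, both $A$ and $E=Q_{\ge0}(A(i))$ lie in $\cG$. So $\RHom(E,\Gamma_-A)=0$ by \eqref{eq:ff}. Since $\nu^->0$, we also have $\RHom(A(i),\Gamma_-A)=0$. Hence $\RHom(M,\Gamma_-A)=0$ for $M=S_{<0}(A(i))$.

Now $\Gamma_+M=M$, and $\langle M,\omega\rangle\cong(S_{>0}\,\omega)_i$ by Lemma~\ref{lem:pairing}. This complex has finite cohomology modules because $S_{>0}\,\omega$ is pseudo-coherent. So it vanishes by Lemma~\ref{lem:duality}. As $i\ge0$ was arbitrary, $S_{>0}\,\omega=0$.
\end{proof}

\subsection{Lifting perfectness}
The next argument is modelled on the detection of finite projective dimension by stable cohomology; see \cite{AV}.

\begin{proposition}\label{prop:lift}
Suppose $\omega\in\D_{[\le0]}$. Let $E\in\cG$ be pseudo-coherent, and suppose that $j_-^*E$ is perfect. Then $E$ is perfect in each of the following cases.
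\begin{enumerate}
\item $j_-^*$ is injective on $\op{End}E$.
\item $\op{End}E$ is a local ring and $j_-^*E\ne0$.
\end{enumerate}
\end{proposition}

\begin{proof}
For $w\ge0$ we have $\Gamma_+E(w)\in\D_{<0}$. So $\langle\Gamma_+E(w),\omega\rangle=0$ by Lemma~\ref{lem:pairing}. Lemma~\ref{lem:duality} then gives
\begin{equation}\label{eq:van}
\RHom(E,\Gamma_-A(-w))=0\quad\text{for all }w\ge0.
\end{equation}

Represent $E$ by a bounded above complex of finite free modules generated in degrees $\ge0$. Let $E_n\subset E$ be the subcomplex of terms in cohomological degrees $\ge-n$. The object $j_-^*E$ is compact and is the homotopy colimit of the $j_-^*E_n$. So for some $n$ its identity factors through a map $g\colon j_-^*E\to j_-^*E_n$.

By \eqref{eq:van}, $\RHom(E,\Gamma_-E_n)=0$. So $g$ lifts to a map $E\to E_n$. The composite $e\colon E\to E_n\to E$ satisfies $j_-^*e=1$. In case a), $e=1$. In case b), $1-e$ is not a unit, so $e$ is a unit. In both cases $E$ is a direct summand of the perfect complex $E_n$.
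\end{proof}

\begin{corollary}\label{cor:necessary}
Suppose that $X^+\neq\emptyset$, $\omega\in\D_{[\le0]}$ and $\wc$ is an embedding. Then $\nu^+=\eta^+$.
\end{corollary}

\begin{proof}
For $i\gg0$, the object $E=\Phi_+\cO(i)$ is pseudo-coherent by Lemmas~\ref{lem:trunc} and~\ref{lem:G}. It is perfect by Proposition~\ref{prop:lift}\,a). Now apply Corollary~\ref{cor:rigid}.
\end{proof}

\subsection{Embeddings and equivalences}
We now prove the remaining parts of Theorem~\ref{thm:A}. The invariants $\eta^\pm(z)$ and $\nu^\pm(z)$ do not change under base change to $\widehat{\cO}_{Y,z}$. By Lemma~\ref{lem:local}, we may make this base change when proving that a numerical condition is necessary.

\begin{proof}[Proof of Theorem~\ref{thm:A}\,b)]
Suppose $\nu^+=\eta^+\le\nu^-$ at all fixed points. Work over a neighbourhood as in Lemma~\ref{lem:spread}. Checking on stalks, we see that $\Gamma_-A$ lives in degrees $\ge\eta$. Therefore
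\[
\RHom(A(-w),\Gamma_-A(-w'))=(\Gamma_-A)_{w-w'}=0\quad\text{for }0\le w,w'<\eta.
\]
So $\wc$ sends the generators $\cO(-w)$, $0\le w<\eta$, of $\op{Perf}X^+$ to line bundles, and it is fully faithful on them. Hence it is an embedding.

Conversely, suppose that $\wc$ is an embedding, and complete at a fixed point. Proposition~\ref{prop:omega} and Corollary~\ref{cor:necessary} give $\nu^+=\eta^+$. Then $A(-w)\in\cG$ for $0\le w<\eta^+$. By \eqref{eq:ff}, $(\Gamma_-A)_i=0$ for $0\le i<\eta^+$. Since $\nu^->0$, this gives $\nu^-\ge\eta^+$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:A}\,c)]
By Proposition~\ref{prop:structure}, the numerical condition is equivalent to the stated description of $\cA_z$.

Suppose the condition holds, and work near a fixed point where the common value is $\eta$. We have $\eta>0$ because $\pi_\pm$ are surjective. So $\wc$ is an embedding by part b). Its image contains $\eta$ consecutive twists of $\cO$. These generate $\D(X^-)$, by Lemma~\ref{lem:spread} for the reversed grading. So $\wc$ is an equivalence.

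Conversely, suppose that $\wc$ is an equivalence, and complete at a fixed point. By Lemma~\ref{lem:transpose}, $\Psi$ is also an equivalence. Both functors preserve compact objects, so both are embeddings. If $\nu^\pm>0$, part b) applied to each gives
\[
\nu^+=\eta^+\le\nu^-=\eta^-\le\nu^+ .
\]

If instead $A$ is Gorenstein, we may reverse the grading if necessary and assume $\nu^+\le\nu^-$. Then $\omega\in\D_{[\le0]}$ by \eqref{eq:gor}. Corollary~\ref{cor:necessary} gives $\nu^+=\eta^+>0$. So $\nu^\pm>0$, and the previous case applies.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:A}\,d)]
By part b), it suffices to show $\nu^+=\eta^+$ after completing at a fixed point. We have $\omega\in\D_{[\le0]}$ by \eqref{eq:gor}.

Since $\nu^+>0$, the object $E=\Phi_+\cO(1)$ equals $Q_{\ge0}(A(1))$. For the same reason, $\op{End}E=H^0(X^+,\cO)=A_0$, which is local. The complex $j_-^*E$ is perfect by assumption. It is nonzero because $U^+\cap U^-\neq\emptyset$. So $E$ is perfect by Proposition~\ref{prop:lift}\,b).

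Hence $S_{<0}(A(1))$ is perfect. It lies in $\D_{[\ge-1]}\cap\D_{<0}$, and it is nonzero because the quotient map $A(1)\to\Bbbk(1)$ factors through it. Proposition~\ref{prop:rigid} gives $\nu^+=\eta^+$.
\end{proof}

\section{$D$-flips}\label{sec:flips}

In this section $k$ is an algebraically closed field of characteristic zero.

\subsection{The positivity hypothesis}
The next lemma is a case of Teleman's quantization theorem \cite{Tel}. We recall the argument.

\begin{lemma}
If $Z$ is a variety over $k$ with rational singularities, then $\nu^\pm>0$.
\end{lemma}

\begin{proof}
We may assume $Z=\op{Spec}A$. Let $\widetilde Z\to Z$ be an equivariant projective resolution. Then $\Gamma_+A$ is the local cohomology of $\cO_{\widetilde Z}$ along the preimage of $V(I^+)$. This preimage is filtered by Bia\l ynicki-Birula cells. None of the cells is open, since $U^+\neq\emptyset$.

Functions on a cell have degree $\le0$, and the coordinates normal to it have positive degree. So the local cohomology along each cell lives in negative degrees. Thus $\nu^+>0$. The other sign is symmetric.
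\end{proof}

\begin{example}\label{ex:embedded}
Let $A=k[x_1,x_2,y_1,y_2]\oplus k\epsilon$, where $\deg x_i=1$, $\deg y_j=-1$ and $\deg\epsilon=-2$. Let $\epsilon$ be killed by itself and by all the variables. The quotients $X^\pm$ are the two sides of the Atiyah flop.

At the origin, $\nu^+=\eta^+=2$. So $\wc$ sends the generators $\cO$ and $\cO(-1)$ to $\cO$ and $\cO(-1)$. Since $\Gamma_-A$ vanishes in degrees $-1,0,1$, it is an equivalence. However, $\nu^-=-2$ and $\eta^-=4$. So the hypotheses of Theorem~\ref{thm:A}\,b) and c) cannot simply be dropped.
\end{example}

\subsection{Smooth flips and flops}
We take the setting of Theorem~\ref{thm:B}. The maps $\pi_\pm$ are small projective birational morphisms from smooth varieties onto a normal variety $Y$. The strict transform $L$ of $\cO(D)$ is $\pi_+$-ample on $X^+$ and $\pi_-$-antiample on $X^-$. The scheme $U^\pm$ is the $\Gm$-torsor of $L$ over $X^\pm$, and $\cO(1)=L$.

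We use the relative Kawamata--Viehweg vanishing and base point free theorems \cite[Theorems 1-2-5 and 3-1-1]{KMM}. The following is proved for $\kappa\le1$ in \cite{Yeu1}.

\begin{lemma}\label{lem:gor}
The variety $Z$ is Gorenstein, and $\nu^-=\nu^++\kappa\ge\nu^+>0$.
\end{lemma}

\begin{proof}
We work locally on $Y$. By the base point free theorem on $X^-$, we may assume $K_Y\sim\kappa D$. Then $-K_{X^-}$ is semiample. Choose a klt pair $(X^-,\Delta)$ with $K_{X^-}+\Delta\sim_{\mathbb Q}0$. Its strict transform on $X^+$ is crepant to it, hence klt.

By Kawamata--Viehweg vanishing for these pairs, $\pi_{\pm*}L^i=\cA_i$ for $\pm i\ge0$, with no higher direct images. This says that $\nu^\pm>0$.

Let $\omega_Z$ be the equivariant dualizing complex of $Z$, shifted so that it restricts to the canonical bundle $\omega_{X^\pm}$ on $X^\pm$. Its completion at a fixed point is a shift of $\omega$. Apply Lemma~\ref{lem:duality} with $M=A(i)$, for both signs of the grading. It shows that $\Gamma_+\omega_Z$ lives in negative degrees and $\Gamma_-\omega_Z$ in positive degrees. Hence
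\[
(\omega_Z)_i=\pi_{\pm*}(\omega_{X^\pm}\otimes L^i)\quad\text{for }\pm i\ge0 .
\]
These have no higher cohomology, again by Kawamata--Viehweg vanishing. Since $\pi_\pm$ are small, restriction to $U^+\cap U^-$ identifies $\omega_Z$ with $\bigoplus_i\cO_Y(K_Y+iD)\cong\cA(\kappa)$. Now use \eqref{eq:gor}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:B}]
Clearly a) implies b). The complex $\wc(L)$ is pseudo-coherent and $X^-$ is smooth, so it is perfect if it is bounded. Hence b) implies a), by Lemma~\ref{lem:gor} and Theorem~\ref{thm:A}\,d). By Theorem~\ref{thm:A}\,b), condition a) is equivalent to $\nu^+=\eta^+$.

Suppose $\nu^+=\eta^+$. Then Lemma~\ref{lem:spread} gives c) near a fixed point, with $r=\eta^+$. Near any other point, $\pi_+$ is an isomorphism and we take $r=1$.

Conversely, suppose c) holds over $\op{Spec}A_0$. For $i>-r$, the bundle $L^i$ has no higher cohomology, and its module of sections is $A_i$. So $A(-w)\in\cG$ for $0\le w<r$. The restrictions of these modules generate $\op{Perf}X^+$, so $\Phi_+$ preserves perfect complexes. Corollary~\ref{cor:rigid} gives $\nu^+=\eta^+$.

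Next we describe the fibres. Let $A$ be the stalk at a fixed point, and let $x$ be minimal. Put $\mathfrak a=I^-+\m_0A$ and $B=A/\mathfrak a$. There is an exact sequence of Koszul homology groups
\[
H_1(x;A)\to H_1(x;B)\to\mathfrak a/x\mathfrak a .
\]
The first term lives in degrees $\le0$ by Corollary~\ref{cor:koszul}. So does the last, because it is an $A/I^+$-module generated in degrees $\le0$. The middle term lives in positive degrees, so it vanishes. Thus $x$ is a regular sequence generating $B_{>0}$, and $B=\Bbbk[x]$.

The action on $U^+$ is free, so each $x_i$ has degree $1$. For $y\in A_{-d}$ with $d>0$ we have $x_i^dy\in\m_0$. So $\mathfrak a$ and $\m_0A$ agree on $U^+$. The fibre of $\pi_+$ is therefore $\op{Proj}\Bbbk[x]$, and $L$ restricts to $\cO(1)$.

Finally, let $\kappa=0$. Clearly d) implies a), and e) implies d) by Theorem~\ref{thm:A}\,c). Assume a). Work over an affine open set of $Y$ on which $X^+$ has a tilting bundle $\mathcal T$. By \eqref{eq:transpose},
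\[
\RHom(\mathcal T,\Psi L^{-1})\cong\op{R\Gamma}(X^-,\wc(\mathcal T^\vee)\otimes L^{-1}).
\]
The right side is bounded, so $\Psi L^{-1}$ is bounded. This is condition b) for the reversed flop. Hence $\nu^-=\eta^-$, and the minimal generators of $I^-$ have degree $-1$. Since $\nu^+=\nu^-$ by Lemma~\ref{lem:gor}, Proposition~\ref{prop:structure} gives e).
\end{proof}

\subsection{Examples}
Standard flops and Mukai flops satisfy condition e) of Theorem~\ref{thm:B}. For a Mukai flop, the ring is $P/(\sum x_iy_i)$.

\begin{example}
Suppose that $\pi_+$ is not an isomorphism and that $D$ is replaced by $nD$ with $n\ge2$. Then $L$ cannot restrict to $\cO(1)$ on a projective space of positive dimension. So $\wc(L)$ is unbounded. This applies even to the Atiyah flop.
\end{example}

\begin{example}
Suppose the fibres of $\pi_+$ have dimension at most one. Then the conditions of Theorem~\ref{thm:B} hold if and only if each nontrivial scheme-theoretic fibre is a $\mathbb P^1$ on which $L$ has degree one.

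Necessity is part of the theorem. For sufficiency, work near such a fibre, over a point with maximal ideal $\m_0$. The sheaf $\m_0L$ is a quotient of a sum of copies of $L$, so $R^1\pi_{+*}(\m_0L)=0$. Hence two sections generate $L$, and their Koszul complex shows that $\cO\oplus L$ is a generator. By base change, $R^1\pi_{+*}L^{-1}=0$. So $\cO\oplus L$ is tilting.

Thus among flops of irreducible curves in smooth threefolds, the kernel can give an equivalence only for curves of length one. The other flops are nevertheless derived equivalences \cite{Bri}.
\end{example}

\begin{example}
In higher dimension, the condition on the fibres is not sufficient. Let $Y$ be the variety of singular $3\times3$ matrices. Let $X^\pm$ be its two small resolutions, given by a line in the kernel and a line in the kernel of the transpose. All fibres are projective spaces, and we can choose $D$ of degree one on the fibres of $\pi_+$.

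The fibre over $0$ is $\mathbb P^2$, so $\eta^+(0)\ge3$. The variety $X^+$ is a vector bundle over $\mathbb P^2$ whose fibrewise linear functions form the bundle $T_{\mathbb P^2}(-1)^{\oplus3}$. So $H^1(X^+,L^{-2})$ contains $H^1(\mathbb P^2,T_{\mathbb P^2}(-3))=H^1(\mathbb P^2,\Omega^1)\neq0$, on which the maximal ideal of $0$ acts nilpotently. Hence $\nu^+(0)\le2$, and $\wc(L)$ is unbounded.
\end{example}

\begin{thebibliography}{KMM87}

\bibitem[AV07]{AV}
L.~Avramov, O.~Veliche. \emph{Stable cohomology over local rings.} Adv. Math. 213 (2007), 93--139.

\bibitem[BDF17]{BDF}
M.~Ballard, C.~Diemer, D.~Favero. \emph{Kernels from compactifications.} arXiv:1710.01418.

\bibitem[BFK19]{BFK}
M.~Ballard, D.~Favero, L.~Katzarkov. \emph{Variation of geometric invariant theory quotients and derived categories.} J. Reine Angew. Math. 746 (2019), 235--303.

\bibitem[BO95]{BO}
A.~Bondal, D.~Orlov. \emph{Semiorthogonal decomposition for algebraic varieties.} arXiv:alg-geom/9506012.

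\bibitem[Bri02]{Bri}
T.~Bridgeland. \emph{Flops and derived categories.} Invent. Math. 147 (2002), 613--632.

\bibitem[BH93]{BH}
W.~Bruns, J.~Herzog. \emph{Cohen--Macaulay rings.} Cambridge University Press, 1993.

\bibitem[CF20]{CF}
N.~Chidambaram, D.~Favero. \emph{Windows for cdgas.} arXiv:2001.05596.

\bibitem[HL15]{HL}
D.~Halpern-Leistner. \emph{The derived category of a GIT quotient.} J. Amer. Math. Soc. 28 (2015), 871--912.

\bibitem[HL20]{HL2}
D.~Halpern-Leistner. \emph{Derived $\Theta$-stratifications and the $D$-equivalence conjecture.} arXiv:2010.01127.

\bibitem[Kaw02]{Kaw}
Y.~Kawamata. \emph{$D$-equivalence and $K$-equivalence.} J. Differential Geom. 61 (2002), 147--171.

\bibitem[KMM87]{KMM}
Y.~Kawamata, K.~Matsuda, K.~Matsuki. \emph{Introduction to the minimal model problem.} Adv. Stud. Pure Math. 10 (1987), 283--360.

\bibitem[Seg11]{Seg}
E.~Segal. \emph{Equivalences between GIT quotients of Landau--Ginzburg B-models.} Comm. Math. Phys. 304 (2011), 411--432.

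\bibitem[Ser00]{Ser}
J.-P.~Serre. \emph{Local algebra.} Springer, 2000.

\bibitem[Tel00]{Tel}
C.~Teleman. \emph{The quantization conjecture revisited.} Ann. of Math. 152 (2000), 1--43.

\bibitem[Tha96]{Tha}
M.~Thaddeus. \emph{Geometric invariant theory and flips.} J. Amer. Math. Soc. 9 (1996), 691--723.

\bibitem[Yeu19]{Yeu1}
W.-K.~Yeung. \emph{Homological flips and homological flops.} arXiv:1907.06190.

\bibitem[Yeu20]{Yeu2}
W.-K.~Yeung. \emph{Weight truncation for wall-crossings in birational cobordisms.} arXiv:2001.10431.

\end{thebibliography}
\end{document}
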